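# Soundness in negotiations, two processes at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Negotiations model processes that meet in groups and jointly choose how to proceed. A negotiation is sound if each of its partial executions can be finished. Esparza, Kuperberg, Muscholl and Walukiewicz proved that deciding soundness is NL-complete for deterministic negotiations, using three forbidden patterns and a structural lemma on circuits.

In the first part we give a shorter, self-contained proof. We run the processes two at a time, record which node waits for which, and test the resulting graph for cycles.

In the second part we turn to their other soundness theorem, which gives a polynomial algorithm for acyclic, weakly non-deterministic negotiations. We show that this problem is coNP-complete, so that theorem is false unless P = NP. For the subclass originally studied by Esparza and Desel we give a short proof of the polynomial bound, and improve it to NL.

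## 1. Introduction

In an atomic negotiation a group of processes agree on a result, which tells each of them where it may go next. Esparza and Desel [4] made this the primitive of *negotiations*, a model of concurrency close to workflow Petri nets. The basic correctness requirement is *soundness*: every partial execution can be finished. Checking it is PSPACE-complete in general. It is polynomial for *deterministic* negotiations, in which a process is never ready for more than one meeting [3, 4, 5].

Esparza, Kuperberg, Muscholl and Walukiewicz [6] showed that the deterministic case is NL-complete. They characterize unsoundness by three *anti-patterns*: dead ends, certain forks with disjoint branches, and circuits without a dominating node. The last pattern rests on a lemma imported from [5], whose proof analyzes minimal loops of the configuration graph. We present three contributions.

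The first and main one is a simpler proof of this theorem, for all deterministic negotiations, cyclic or not. We replace forks and dominating nodes by one *waiting graph*, computed from pairs of processes. A deadlock immediately gives a cycle in this graph. In a sound negotiation, on the other hand, if $m$ waits for $n$ then every successful run visits $m$ after its last visit to $n$, so there is no cycle. The only result we import is NL = coNL [8, 12]. The proof does not use anti-patterns, but we recover that characterization afterwards, including the lemma on dominating nodes.

The second contribution concerns acyclic, *very weakly* non-deterministic negotiations, whose complexity was left open in [4]. We show that their soundness is in NL. The argument follows three processes and does not need the games used in [6].

The third is a correction. In [6, Section 4.2] soundness is claimed to be polynomial for the larger class of acyclic, *weakly* non-deterministic negotiations. We show that it is coNP-complete.

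**Related work.** Later papers such as [9, 11] quote the NL bound from [6], and we know of no other proof of it. Cycles of waiting processes are a classical tool of deadlock analysis [2]. The closest relative of our waiting graph is Martin's state dependence digraph for CSP networks [10], which is also computed from pairs; see [1] for related tests on subsystems. In general, tests on pairs give only sufficient conditions for deadlock freedom. Our point is that for deterministic negotiations the test is exact, once dead ends are excluded. Arguments borrowed from [5, 6] are credited where they occur.

**Overview.** Section 2 fixes the definitions. Section 3 treats deterministic negotiations, and Section 3.1 contains the whole proof of NL-completeness. Sections 4 and 5 treat the two non-deterministic classes. Section 6 concludes.

## 2. Negotiations

A *negotiation* $\mathcal N$ has a finite set of *processes* and a finite set of *nodes*. Each node $n$ *involves* a non-empty set $\mathit{dom}(n)$ of processes. The initial node $n_{\rm init}$ and the final node $n_{\rm fin}$ involve all processes. Each node has a finite set of *results*, which is non-empty unless the node is $n_{\rm fin}$. For every result $a$ of $n$ and every $p\in \mathit{dom}(n)$ we are given a non-empty set $\delta(n,a,p)$ of nodes involving $p$.

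**Configurations and runs.** A *configuration* $C$ assigns to each process the set of nodes it is ready for. Initially this set is $\{n_{\rm init}\}$ for every process. A node $n$ is *enabled* if $n\in C(p)$ for all $p\in\mathit{dom}(n)$. It can then be *executed* with any of its results $a$. This step, written $(n,a)$, replaces $C(p)$ by $\delta(n,a,p)$ for all $p\in \mathit{dom}(n)$.

A *run* is a finite sequence of steps. It is *initial* if it starts in the initial configuration, and the configurations met by initial runs are *reachable*. A *deadlock* is a configuration that enables no node.

**Paths.** The *graph* of $\mathcal N$ has an edge $n\xrightarrow{p,a}n'$ whenever $n'\in\delta(n,a,p)$. A *$p$-path* is a path, possibly of length zero, whose edges all carry $p$. A node is *accessible* if some path leads to it from $n_{\rm init}$. The negotiation is *acyclic* if its graph has no cycle.

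**Soundness.** An initial run is *successful* if its last configuration enables $n_{\rm fin}$. We call $\mathcal N$ *sound* if every initial run is a prefix of a successful one.

**Determinism.** A process $p$ is *deterministic* if all sets $\delta(n,a,p)$ are singletons. A negotiation is

- *deterministic* if all its processes are;
- *very weakly non-deterministic* if, for every set $\delta(n,a,p)$, some deterministic process is involved in all nodes of that set;
- *weakly non-deterministic* if every node involves a deterministic process.

**Remark 2.1.** Read literally, [6] requires a successful run to end with $C(p)=\{n_{\rm fin}\}$ for all $p$, although its examples follow our convention. The two readings agree for deterministic negotiations and for the instances built in Section 5. For acyclic negotiations, the literal reading reduces to ours by deleting $n_{\rm fin}$ from every non-singleton set $\delta(n,a,p)$. So our complexity results hold under both.

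## 3. Soundness of deterministic negotiations

In this section $\mathcal N$ is deterministic. We identify singletons with their elements and say that $p$ *stands at* the node $C(p)$, which is then *occupied*. We write $C_{\rm fin}$ for the configuration in which all processes stand at $n_{\rm fin}$. Since a process can leave a node only by executing it, we have:

> $(*)$ Along a run ending in $C_{\rm fin}$, each process $p$ follows a $p$-path to $n_{\rm fin}$. Each node of this path is enabled at some moment while $p$ stands there.

### 3.1. The waiting graph

For distinct processes $p,q$, let $\mathcal N_{pq}$ be obtained by deleting all other processes, and all nodes that involve neither $p$ nor $q$. Its configurations are pairs of nodes. If $C$ is reachable in $\mathcal N$, then $(C(p),C(q))$ is reachable in $\mathcal N_{pq}$: just drop the steps at deleted nodes.

**Definition 3.1.** For nodes $m\ne n$, write $m\Rightarrow n$ ("$m$ waits for $n$") if there are $p,q\in\mathit{dom}(m)$ such that $(m,n)$ is reachable in $\mathcal N_{pq}$. We call $p,q$ *witnesses* of this edge. These edges form the *waiting graph*.

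**Example 3.2** (from [6]). Take three processes, where $p_i$ visits $n_{\rm init},n_i,n_{i+1},n_{\rm fin}$, with indices modulo 3. Any two of them terminate when run alone, but the three together deadlock. The waiting graph detects this by the cycle $n_0\Rightarrow n_2\Rightarrow n_1\Rightarrow n_0$.

The first lemma is an observation from [5, 6].

**Lemma 3.3.** *If $\mathcal N$ is sound, every accessible node is enabled at some moment of some successful run.*

*Proof.* This holds for $n_{\rm init}$. If it holds for $n$ and $n\xrightarrow{p,a}n'$, reach a configuration enabling $n$, execute $(n,a)$, and complete the run. By $(*)$, the node $n'$ gets enabled. ∎

**Lemma 3.4.** *If $\mathcal N$ is sound, no $\mathcal N_{pq}$ has a reachable deadlock.*

*Proof.* Otherwise, choose a reachable configuration $C$ of $\mathcal N$ and a run $u$ of $\mathcal N_{pq}$ from $(C(p),C(q))$ to a deadlock, with $u$ as short as possible over all such choices. By soundness and $(*)$, we can run $\mathcal N$ from $C$ up to a first configuration $C'$ that enables a node $n\in\{C(p),C(q)\}$.

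Neither $p$ nor $q$ has moved, so $n$ is enabled in $\mathcal N_{pq}$ at the start of $u$. It stays enabled until it is executed, and $u$ ends in a deadlock. Hence $u=u_1(n,a)u_2$, where $u_1$ moves no process of $\mathit{dom}(n)$. Then $(n,a)u_1u_2$ leads to the same deadlock. Executing $(n,a)$ from $C'$ gives a reachable configuration of $\mathcal N$ for which the shorter run $u_1u_2$ works, a contradiction. ∎

**Lemma 3.5.** *Let $m\Rightarrow n$ have witnesses $p,q$, and suppose that $\mathcal N_{pq}$ has no reachable deadlock. Then, on every $q$-path from $n$ to $n_{\rm fin}$, the first node involving $p$ is $m$.*

*Proof.* Let $n'$ be this first node. From the configuration $(m,n)$ of $\mathcal N_{pq}$, process $q$ can walk to $n'$ on its own. Both $m$ and $n'$ involve both processes, so $(m,n')$ is a deadlock unless $n'=m$. ∎

**Proposition 3.6.** *A deterministic negotiation is sound if and only if*

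1. *for every $p$, every $p$-path from $n_{\rm init}$ extends to a $p$-path ending in $n_{\rm fin}$, and*
2. *its waiting graph is acyclic.*

*Proof.* Let $\mathcal N$ be sound. Condition 1 follows from Lemma 3.3, applied to the last node of the path, and $(*)$.

Suppose that the waiting graph has a cycle. Its nodes are accessible, so some successful run enables one of them. Take the last moment at which this run enables a node $n$ of the cycle. Let $m\Rightarrow n$ be an edge of the cycle, with witnesses $p,q$. At that moment $q$ stands at $n$. By Lemmas 3.4 and 3.5, it visits $m$ in the rest of the run. By $(*)$, the node $m$ is enabled later, a contradiction.

Conversely, assume 1 and 2, and let $C\neq C_{\rm fin}$ be reachable. If an occupied node $m=C(p)$ is not enabled, then some $q\in\mathit{dom}(m)$ stands elsewhere, and $m\Rightarrow C(q)$. By 2, following such edges leads to an enabled node $n$. As $C\neq C_{\rm fin}$, we have $n\ne n_{\rm fin}$.

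We finish with the descent argument of [6, Section 2]. Order the processes, and list for each $p$ the length of a shortest $p$-path from $C(p)$ to $n_{\rm fin}$. These lengths are finite by 1. Execute $n$ with a result that takes the least process of $\mathit{dom}(n)$ one step along its shortest path. The list decreases lexicographically, so repeating this leads to $C_{\rm fin}$. ∎

**Theorem 3.7.** *Deciding whether a deterministic negotiation is sound is NL-complete.*

*Proof.* Since NL = coNL, it suffices for the upper bound to certify that 1 or 2 fails. For 1, guess $p$ and $n$, and check that there is a $p$-path from $n_{\rm init}$ to $n$ but none from $n$ to $n_{\rm fin}$. For 2, guess a cycle edge by edge. Each edge is verified by guessing $p$, $q$ and a run of $\mathcal N_{pq}$, storing only the current pair of nodes.

The lower bound is the reduction of [6]. View a directed graph with vertices $s,t$ as a one-process negotiation, with $n_{\rm init}=s$, $n_{\rm fin}=t$ and one result per edge. Give every node other than $t$ an extra result leading to $s$. This negotiation is sound exactly when $t$ is reachable from $s$. ∎

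### 3.2. Anti-patterns

Theorem 3.7 is now proved. We add a derivation of the characterization in [6], which is of independent use. The three anti-patterns are:

- $\mathcal B$: a violation of condition 1.
- $\mathcal F$: an accessible node $\ell$ with a result $a$ and processes $p,q\in\mathit{dom}(\ell)$, together with a $p$-path from $\delta(\ell,a,p)$ and a $q$-path from $\delta(\ell,a,q)$. The paths are disjoint, and each ends in a node involving both $p$ and $q$.
- $\mathcal C$: a circuit (a closed path of positive length) of accessible nodes that has no *dominating* node, that is, no node whose domain contains the domains of all its nodes.

For $\mathcal C$ we use a variant of Lemma 3.4. The underlying idea, to steer one process to the end while keeping others on a circuit, comes from [5].

**Lemma 3.8.** *Let $\mathcal N$ be sound and $C$ reachable. Let $\pi$ be a $q$-path from $C(q)$ to $n_{\rm fin}$, and $\rho$ any path from an occupied node to a node involving $q$. Then $\pi$ and $\rho$ share a node.*

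*Proof.* Take a counterexample with $|\pi|+|\rho|$ minimal, where $\rho$ starts at $C(p)\ne C(q)$. Run $\mathcal N$ from $C$ until one of these two nodes is first enabled. If it is $C(q)$, then it does not involve $p$, so it is not $n_{\rm fin}$ and $\pi$ has a first edge. If it is $C(p)$, then it does not involve $q$, so $\rho$ has a first edge.

Execute the node with the result on that edge, and remove the edge from its path. Then $q$ stands at the start of $\pi$ and the start of $\rho$ is occupied, so we have a smaller counterexample. ∎

**Corollary 3.9** ([6]). *A deterministic negotiation is sound if and only if it has no anti-pattern.*

*Proof.* Let $\mathcal N$ be sound. Condition 1 excludes $\mathcal B$. Given a pattern $\mathcal F$, the pair $(\delta(\ell,a,p),\delta(\ell,a,q))$ is reachable in $\mathcal N_{pq}$ by Lemma 3.3. Let each process follow its path up to the first node involving the other. This gives a deadlock, contradicting Lemma 3.4.

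Now let $\gamma$ be an accessible circuit. If it contains $n_{\rm fin}$, that node dominates it. Otherwise, take a successful run that executes a node of $\gamma$. Let $(m,a)$ be the last such step, and $C$ the configuration before it. For $q\notin\mathit{dom}(m)$, the rest of the run gives a $q$-path from $C(q)$ to $n_{\rm fin}$ that avoids $\gamma$. By Lemma 3.8, applied to paths from $m$ along $\gamma$, no node of $\gamma$ involves $q$. So $m$ dominates $\gamma$.

Conversely, assume that there is no anti-pattern, so that 1 holds. Here we argue as in [6]. In a reachable deadlock of $\mathcal N_{pq}$, the two processes would stand at distinct nodes involving both, and their paths since their last joint step would form a pattern $\mathcal F$. So Lemma 3.5 applies.

Together with 1, it gives for each edge $m\Rightarrow n$ a path from $n$ to $m$ on which every node but the last misses a process of $\mathit{dom}(m)$. The paths obtained from a cycle of the waiting graph would concatenate to a pattern $\mathcal C$. So 2 holds as well. ∎

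## 4. Beyond determinism: A tractable case

In this section $\mathcal N$ is acyclic and very weakly non-deterministic. In particular, every accessible node involves a deterministic process. Fix a topological order $<$ of the graph. Each process executes nodes in increasing order, so no run executes a node twice. Hence soundness amounts to the absence of reachable deadlocks.

A *choice* $\sigma$ selects a result for every node other than $n_{\rm fin}$. Given $\sigma$, each deterministic process $d$ has a unique $d$-path from $n_{\rm init}$ to $n_{\rm fin}$ that uses the selected results. Let $P_d$ be its set of nodes. Put $S=\bigcup_d P_d$, and let $S_p$ consist of the nodes of $S$ that involve $p$.

**Definition 4.1.** A choice $\sigma$ is *coherent* if $n\in\delta(m,\sigma(m),p)$ for every process $p$ and all consecutive elements $m<n$ of $S_p$.

For a coherent choice, $S_d=P_d$ for every deterministic $d$. The idea of executing $S$ in topological order, used in the next proof, is from [6].

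**Lemma 4.2.** *$\mathcal N$ is sound if and only if every choice is coherent.*

*Proof.* Let $\mathcal N$ be sound, and fix $\sigma$. Execute the nodes of $S$ in increasing order with the selected results. It suffices to show that each $s\in S$ is enabled when its turn comes.

At that moment each deterministic $d$ stands at the least node of $P_d$ that is $\ge s$. So one of them stands at $s$, and by soundness some continuation ends with $s$ enabled. Every node executed in this continuation involves a deterministic process, and is therefore $\ge s$. Its participants are from then on ready only for nodes $>s$. Thus the continuation moves no process of $\mathit{dom}(s)$, and $s$ was already enabled.

Conversely, let all choices be coherent. Take an initial run $u$ and a choice $\sigma$ that agrees with it. Every node of $u$ involves a deterministic process, so it lies in $S$. We claim that each process $p$ has executed an initial segment of $S_p$. For deterministic $p$ this follows from $S_p=P_p$.

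Suppose that some other process $p$ executes $m$ and then $n'$, skipping the successor $n<n'$ of $m$ in $S_p$. Both $n$ and $n'$ belong to $\delta(m,\sigma(m),p)$, so they involve a common deterministic process. That process has executed $n'$, and hence also $n$. But $n$ cannot be executed without $p$. This proves the claim.

By the claim and coherence, the least node of $S$ not executed by $u$ is enabled after $u$. So $u$ does not end in a deadlock. ∎

**Theorem 4.3.** *Soundness of acyclic, very weakly non-deterministic negotiations is in NL, and hence in P.*

*Proof.* We first show that $\sigma$ is incoherent if and only if there are a process $p$, nodes $m<n$ in $S_p$, and a deterministic process $q$ involved in all nodes of $T=\delta(m,\sigma(m),p)$, such that
$$P_q\cap T \text{ contains no node} \le n .$$
If $\sigma$ is incoherent, take $m<n$ consecutive in some $S_p$ with $n\notin T$. Every node of $P_q\cap T$ lies in $S_p$ above $m$, hence above $n$. If $\sigma$ is coherent, then the successor of $m$ in $S_p$ is at most $n$ and lies in $T$, hence also in $S_q=P_q$.

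To test this condition, guess $p,q,m,n$ and $\sigma(m)$, and check that $m<n$ and that $p,q$ are as required. Guess also deterministic processes $d,d'$. Scan the nodes in increasing order, as in the pebbling technique of [7]. At each node guess its selected result, using the stored one at $m$, and advance those of $d,d',q$ that stand there. Accept if $d$ visits $m$, $d'$ visits $n$, and $q$ visits no node of $T$ up to $n$.

This procedure stores a constant number of nodes, processes and results. For $<$, order the nodes by their number of ancestors, breaking ties by input position. Since NL = coNL, the machine can compute this order on demand. So unsoundness is in NL, and therefore so is soundness. ∎

## 5. Beyond determinism: An intractable case

In Lemma 4.2 a common deterministic participant prevents a process from skipping a node. Weak non-determinism gives no such guarantee, and deciding whether a skip can happen is hard.

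**Theorem 5.1.** *Soundness of acyclic, weakly non-deterministic negotiations is coNP-complete.*

*Proof.* A run to a deadlock certifies unsoundness and executes each node at most once. So the problem is in coNP.

For hardness, let $\varphi$ be a CNF formula over $x_1,\dots,x_k$ with at least one clause. The negotiation $\mathcal N_\varphi$ has the nodes
$$n_{\rm init}<v_1<x_1<\bar x_1<\dots<v_k<x_k<\bar x_k<s<t<n_{\rm fin}.$$
Each $v_i$ has two results. Every other non-final node has a single result, which we omit from the notation. The processes are as follows, and each is involved exactly in the nodes listed for it.

- A deterministic process $E$ goes from $n_{\rm init}$ to $v_1$. From $v_i$ it goes to $x_i$ or $\bar x_i$, according to the result, and then to $v_{i+1}$, where $v_{k+1}=s$. From $s$ it goes to $n_{\rm fin}$.
- A deterministic process $D$ visits $n_{\rm init},t,n_{\rm fin}$.
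- Each clause $c$, viewed as a set of literals, is a process involved in $n_{\rm init}$, its literals, $s$, $t$ and $n_{\rm fin}$. For $\lambda\in c$, its transitions are
$$\begin{aligned}
\delta(n_{\rm init},c)&=c\cup\{s\}, &\qquad \delta(s,c)&=\{t\},\\
\delta(\lambda,c)&=\{\lambda'\in c:\lambda'>\lambda\}\cup\{s,t\}, & \delta(t,c)&=\{n_{\rm fin}\}.
\end{aligned}$$

All edges increase in the displayed order, and every node involves $E$ or $D$. So $\mathcal N_\varphi$ is acyclic and weakly non-deterministic.

After the initial step, and until $s$ or $t$ is executed, every clause is ready for $s$ and for all of its literals that $E$ can still reach. Hence $E$ can walk through any valuation and is never blocked. During this phase $t$ is enabled exactly when every clause contains an executed literal.

If $\varphi$ is satisfiable, let $E$ walk through a satisfying valuation up to $s$, and then execute $t$. Now $E$ stands at $s$ and all other processes at $n_{\rm fin}$. This is a deadlock.

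If $\varphi$ is unsatisfiable, then $t$ cannot be executed before $s$. So every maximal run selects a valuation, executes $s$ and then $t$, and is successful. Thus $\mathcal N_\varphi$ is sound if and only if $\varphi$ is unsatisfiable. ∎

**Remark 5.2.** The construction locates an error in [6]. The lemma of its Section 4.2.3 asserts that a negotiation of this class is unsound whenever its restriction to the deterministic processes and one further process is unsound. The restriction of $\mathcal N_\varphi$ to $E$, $D$ and a clause $c$ is $\mathcal N_c$. For $\varphi=x_1\wedge\bar x_1$, both restrictions are unsound while $\mathcal N_\varphi$ is sound.

## 6. Conclusions

Soundness of a deterministic negotiation depends only on what can be observed of one or two processes at a time. Each process must be able to finish on its own, and the waiting relations of the pairs must together be acyclic. This gives NL-completeness without any structure theory of circuits. For acyclic negotiations the NL bound extends to very weak non-determinism, while weak non-determinism is already coNP-complete.

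**Future work.** Our reduction uses one non-deterministic process per clause. We have not determined the complexity for acyclic, weakly non-deterministic negotiations with a bounded number of such processes.

## References

[1] P. C. Attie, S. Bensalem, M. Bozga, M. Jaber, J. Sifakis and F. A. Zaraket. Global and local deadlock freedom in BIP. *ACM Trans. Softw. Eng. Methodol.* 26(3), 2018.

[2] S. D. Brookes and A. W. Roscoe. Deadlock analysis in networks of communicating processes. *Distributed Computing* 4:209–230, 1991.

[3] J. Desel, J. Esparza and P. Hoffmann. Negotiation as concurrency primitive. arXiv:1612.07912.

[4] J. Esparza and J. Desel. On negotiation as concurrency primitive. In *CONCUR*, pages 440–454, 2013. arXiv:1307.2145.

[5] J. Esparza and J. Desel. On negotiation as concurrency primitive II: Deterministic cyclic negotiations. In *FoSSaCS*, pages 258–273, 2014. arXiv:1403.4958. The reduction procedure is corrected in [3].

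[6] J. Esparza, D. Kuperberg, A. Muscholl and I. Walukiewicz. Soundness in negotiations. *Logical Methods in Computer Science* 14(1:4), 2018. arXiv:1703.05137.

[7] S. Fortune, J. Hopcroft and J. Wyllie. The directed subgraph homeomorphism problem. *Theoretical Computer Science* 10:111–121, 1980.

[8] N. Immerman. Nondeterministic space is closed under complementation. *SIAM J. Comput.* 17(5):935–938, 1988.

[9] P. Jančar, E. Best, R. Devillers and M. Ošťádal. Well-formed free-choice Petri nets revisited. arXiv:2602.02352.

[10] J. M. R. Martin. *The Design and Construction of Deadlock-Free Concurrent Systems*. PhD thesis, University of Buckingham, 1996.

[11] A. Muscholl and I. Walukiewicz. Active learning for sound negotiations. arXiv:2110.02783.

[12] R. Szelepcsényi. The method of forced enumeration for nondeterministic automata. *Acta Informatica* 26:279–284, 1988.
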